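\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the stable identifiability of Coulomb and Riesz interactions\\ in large particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

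\begin{abstract}
We ask how much the trajectories of $N$ Brownian particles reveal about their interaction function when the interaction is singular and $N$ is large. For repulsive Coulomb and sub-Coulomb Riesz forces in every dimension $d\ge2$, we prove that the likelihood is coercive on every compact range of distances, with a constant of the optimal order in $N$. The system may be far from equilibrium, the initial positions may be strongly dependent, and the observation window is arbitrary. The bound survives when an arbitrary external field is fitted together with the interaction. The proof combines a Cram\'er--Rao type inequality, which reduces coercivity to a bound on the mean-square force on one particle, with integrability estimates for the marginals that hold up to any finite time on an event of large probability.
\end{abstract}

\tableofcontents

\section{Introduction}

Recovering the law of interaction from observed trajectories is a basic inverse problem for systems of particles or agents. When the interaction depends only on pairwise distances, the unknown is a function of one variable, and it can be estimated at one-dimensional rates provided that the likelihood is coercive \cite{BFHM17,LZTM19,LMT22}. Li, Lu, Maggioni, Tang and Zhang \cite{LLMTZ21} proved coercivity for linear systems and for a class of stationary three-particle systems. They left open larger systems, nonstationary systems and singular interactions. We treat the three together, with constants that are uniform in the number of particles.

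More precisely, let $d\ge2$ and $N\ge3$, and consider
\begin{equation}\label{eq:sys}
d\bX_i^t=\frac1N\sum_{j\ne i}K_\phi(\bX_j^t-\bX_i^t)\,dt+d\bB_i^t,\qquad K_\phi(z):=\phi(|z|)\frac z{|z|},\qquad i=1,\dots,N.
\end{equation}
The $\bB_i$ are independent Brownian motions in $\R^d$, and the initial condition $\bX^0$ is exchangeable and independent of them. We write the drift as $b=(b_i)_{i\le N}=-\nabla J_\phi$; it is linear in $\phi$. Let $\br_{ij}^t=\bX_i^t-\bX_j^t$, let $\rho_t$ be the law of $|\br_{12}^t|$, and let $\bar\rho_T=\frac1T\int_0^T\rho_t\,dt$. We use the same symbol for $\bar\rho_T$ and its density.

Replacing $\phi$ by $\phi+h$ lowers the expected log-likelihood of one trajectory by one half of
\begin{equation}\label{eq:gap}
\int_0^T\E|\nabla J_h(\bX^t)|^2dt=\frac1N\int_0^T\E|F_h(\bX^t)|^2dt,\qquad F_h(x):=\sum_{j=2}^NK_h(x_j-x_1).
\end{equation}
Expanding the square, this equals
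\begin{equation}\label{eq:split}
\frac{T(N-1)}N\Big(\|h\|^2_{L^2(\bar\rho_T)}+(N-2)\langle\bar Q_Th,h\rangle\Big),\quad \langle\bar Q_Th,h\rangle:=\frac1T\int_0^T\E\big[K_h(\br_{12}^t)\cdot K_h(\br_{13}^t)\big]dt.
\end{equation}
The approach of \cite{LLMTZ21} is to show that $\bar Q_T$ is positive, using positive-definiteness of an explicit three-particle density. No such density is available out of equilibrium. Moreover, the factor $N-2$ allows a negative correlation of size $1/N$ to cancel the first term, and repulsion does produce negative correlations. We therefore bound \eqref{eq:gap} directly, in the following stronger form.

\begin{definition}[Uniform coercivity]
For $0\le t_0<t_1$ and $h\in L^2(\bar\rho_{t_1})$, let
\[
\I_{[t_0,t_1]}(h):=\inf_g\ \frac1N\int_{t_0}^{t_1}\E\big|F_h(\bX^t)-g(t,\bX_1^t)\big|^2dt,
\]
where $g$ ranges over all measurable vector fields. Let $U=[r_-,r_+]$ with $0<r_-<r_+<\infty$. A family of systems indexed by $N$ is \emph{uniformly coercive} on $U$ in the window $[t_0,t_1]$ if there is $c>0$, independent of $N$, such that
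\begin{equation}\label{eq:coer}
\I_{[t_0,t_1]}(h)\ge c\int_Uh(r)^2dr\qquad\text{for all }h\in L^2(\bar\rho_{t_1}).
\end{equation}
\end{definition}

The function $h$ need not be smooth, and it need not vanish outside $U$. The choice $g=0$ shows that $\I_{[0,T]}(h)$ is at most \eqref{eq:gap}. The infimum over $g$ discards whatever an external field could explain. This includes the whole mean-field force of a deterministic limit equation, so \eqref{eq:coer} is a statement about fluctuations.

The singular interaction functions that we consider are
\begin{equation}\label{eq:phi}
\phi(r)=-\kappa r^{-\alpha}+\psi(r),\qquad\kappa>0,\quad1\le\alpha\le d-1,\quad K_\psi\text{ bounded and Lipschitz on }\R^d.
\end{equation}
The case $\alpha=d-1$ is the Coulomb force, and $\alpha=1$ corresponds to a logarithmic potential. The function $\psi$ may have either sign, and neither $\kappa$ nor $\psi$ has to be small. For general $\alpha$ we assume that there is $\lambda\ge1$ such that, for all $N$ and all $2\le n\le N$,
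\begin{equation}\label{eq:H}
(\br_{21}^0,\dots,\br_{n1}^0)\text{ has a density bounded by }\lambda^n,\qquad\text{and}\qquad\PP(|\br_{12}^0|\le\lambda)\ge1/\lambda.
\end{equation}
Independent positions with a bounded density satisfy \eqref{eq:H}, and so do many dependent ones (Remark \ref{rmk:init}). Finally, we define the \emph{gross force} on the first particle by
\begin{equation}\label{eq:G}
G(x):=\frac1N\sum_{j=2}^N\Lambda(|x_j-x_1|),\qquad\Lambda(r):=|\phi(r)|+\min(r,1)|\phi'(r)|.
\end{equation}

\begin{theorem}\label{thm:main}
Consider the system \eqref{eq:sys} and an interval $U=[r_-,r_+]\subset(0,\infty)$.
\begin{itemize}
\item[(a)] Let $K_\phi\in C_b^\infty(\R^d)$, and let the initial law be arbitrary. If $\int_0^T\E G(\bX^t)^2dt\le A$ and $\bar\rho_T\ge\delta>0$ on $U$, then \eqref{eq:coer} holds in the window $[0,T]$ with $c$ depending only on $d,T,U,A,\delta$.
\item[(b)] Let $\phi$ be as in \eqref{eq:phi} with $\alpha=1$, and let the initial law be arbitrary with $\E\log_+(1/|\br_{12}^0|)\le\lambda$. If $\bar\rho_T\ge\delta>0$ on $U$, then \eqref{eq:coer} holds in the window $[0,T]$ with $c$ depending only on $d,\phi,T,U,\lambda,\delta$.
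\item[(c)] Let $\phi$ be as in \eqref{eq:phi} with any $\alpha\in[1,d-1]$, and let the initial laws satisfy \eqref{eq:H}. Then the systems are uniformly coercive on every $U$ and in every window $[t_0,t_1]$.
\end{itemize}
In each case $\bar\rho_T$ is bounded above uniformly in $N$, so $dr$ may be replaced by $\bar\rho_T(dr)$ in \eqref{eq:coer}.
\end{theorem}

Parts (a), (b) and (c) are proved in Sections \ref{sec:smooth}, \ref{sec:log} and \ref{sec:coulomb}. Part (b) covers the planar Coulomb gas started from any randomly labelled configuration of bounded energy. Part (c) is the main result. Since $U$ is arbitrary, it implies identifiability on all of $L^2(\bar\rho_T)$. It also gives the coercivity condition of \cite{LMT22} on the whole of $L^2(U)$, and on every finite-dimensional space of bounded functions. In the per-particle normalization used there, the constant is at least $c/N$. This is the order attained by independent particles \cite{WSL23}, and it cannot be improved on $L^2(U)$ (Remark \ref{rmk:sharp}). As an application, a deviation from Coulomb's law can be estimated at the minimax rate of one-dimensional regression, with a constant independent of $N$ (Corollary \ref{cor:rate}).

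For a fixed $N$, an inequality like \eqref{eq:coer} follows from Harnack's inequality (Lemma \ref{lem:fixedN}), so the difficulty lies in the uniformity. The closest earlier result is that of Li and Lu \cite{LL20}. They extend \cite{LLMTZ21} to any $N$ for attractive potentials of the form $(a+r^\theta)^\gamma$, at equilibrium or for large $T$. Identifiability in the mean-field equation is studied in \cite{LangLu23}, and parametric inference under singular repulsion in \cite{AMS26}. Central limit theorems for singular systems have been obtained in \cite{DJ25,CN25,DGR26,WZ26}. They describe a fixed observable as $N\to\infty$ for chaotic initial data. Coercivity requires a bound that is uniform over an infinite-dimensional space of rough two-particle observables, and our proof uses no propagation of chaos.

The idea is to displace all the particles along a vector field centered at the first one, and to compare the change in $\E F_h$ with the Fisher information of the displacement. At equilibrium this is the idea behind Mermin's inequality \cite{Mermin68}. Fluctuation--response inequalities \cite{DS20} apply out of equilibrium, but they perturb the drift, and the resulting response is hard to control for singular forces. For a displacement the response is explicit. The price is a perturbation of the diffusion matrix, which we trade for a drift involving the logarithmic gradient of the density, as in \cite{BRS16}. The interaction enters the cost through a commutator, which removes one power of the singularity, as in \cite{Serfaty20}. To bound the gross force in part (c) we use the hierarchy estimate of Bresch, Jabin and Soler \cite{BJS22}. That estimate holds for a short time, and we extend it to any finite time by stopping the system when its coarse-grained density becomes large.

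The theorem has limits. It does not assert that $\bar Q_T$ is positive. The right side of \eqref{eq:coer} leaves out very small and very large distances, and $c$ depends on $U$ and on the window. Forces more singular than Coulomb's are not covered (Remark \ref{rmk:endpoint}), and neither are attractive singularities.

The paper is organized as follows. Section \ref{sec:smooth} relates coercivity to the gross force. Section \ref{sec:log} introduces the regularization of singular forces and treats logarithmic potentials. Section \ref{sec:coulomb} treats Coulomb and Riesz systems, and Section \ref{sec:rate} derives the convergence rate. The Appendix collects estimates on Fisher information and pairwise distances. Table \ref{tab:notation} lists the main notation.

\begin{table}[h]
\centering
\caption{Notation}\label{tab:notation}
\begin{tabular}{ll}
\toprule
Notation & Description\\
\midrule
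$p_t$ and $q_t$ & densities of $\bX^t$ and of $|\br_{12}^t|$\\
$\iota(t)$ & Fisher information per particle, $\E|\nabla_1\log p_t(\bX^t)|^2$\\
$U$ and $U'$ & the intervals $[r_-,r_+]$ and $[r_-/2,\,r_++r_-/2]$\\
$k(z)$ & the singular majorant $|z|^{-\alpha}\mathbf 1_{|z|\le1}$\\
$\zeta_a$ & $a^{-d}\zeta(\cdot/a)$, for a smooth radial probability density $\zeta$ supported in the unit ball\\
$m$ and $m'$ & the conjugate exponents $d+1$ and $(d+1)/d$\\
\bottomrule
\end{tabular}
\end{table}

\section{The coercivity condition and the gross force}\label{sec:smooth}

We show in this section that the gross force controls the coercivity constant. Here $K=K_\phi\in C_b^\infty$, but no norm of $K$ enters the estimates.

In all parts of Theorem \ref{thm:main} it suffices to take $h\in C_c^\infty(0,\infty)$ and $g\in C_c^\infty(\R^{1+d};\R^d)$, and we do so from now on. Indeed, such $g$ are dense among square-integrable fields, and $\I_{[t_0,t_1]}^{1/2}$ is a seminorm bounded by $(Nt_1)^{1/2}\|h\|_{L^2(\bar\rho_{t_1})}$. Also, for each $N$ the density $\bar\rho_{t_1}$ is bounded below on $U$, by hypothesis or by Lemma \ref{lem:fixedN}.

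\subsection{An information inequality}

\begin{lemma}\label{lem:CR}
Let $0<s_0<t$ and $F\in C_b^\infty(\R^{dN})$. Let $V_s$, $s\in[s_0,t]$, be vector fields on $\R^{dN}$ such that $V,\partial_sV,DV,D^2V$ are bounded and continuous and $V_{s_0}=0$. Then
\[
\big(\E[(V_t\cdot\nabla F)(\bX^t)]\big)^2\le\E[F(\bX^t)^2]\int_{s_0}^t\E|R_s(\bX^s)|^2ds,
\]
where
\begin{equation}\label{eq:R}
R_s:=\partial_sV_s-\tfrac12\Delta V_s+DV_s\,(b-\nabla\log p_s)-Db\,V_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L=\frac12\Delta+b\cdot\nabla$ and $u_s(x)=\E[F(\bX^t)\mid\bX^s=x]$. The function $u$ is smooth with bounded derivatives, and $(\partial_s+\mathcal L)u=0$. Hence $(\partial_s+\mathcal L)\nabla u=-(Db)^{\mathsf T}\nabla u$, and
\[
(\partial_s+\mathcal L)(V\cdot\nabla u)=\big(\partial_sV+\tfrac12\Delta V+DV\,b-Db\,V\big)\cdot\nabla u+\sum_{i,l}\partial_iV^l\,\partial_i\partial_lu,
\]
where $i,l$ run over the $dN$ coordinates. By Lemma \ref{lem:fisher}, $p_s\in W^{1,1}$ for almost every $s$. Integrating by parts in the coordinate $i$, the last sum has expectation $-\E[(\Delta V+DV\,\nabla\log p_s)\cdot\nabla u]$. It\^o's formula therefore gives
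\[
\E[(V_t\cdot\nabla F)(\bX^t)]=\int_{s_0}^t\E[(R_s\cdot\nabla u_s)(\bX^s)]\,ds.
\]
Since $F(\bX^t)=u_{s_0}(\bX^{s_0})+\int_{s_0}^t\nabla u_s\cdot d\bB^s$, we have $\int_{s_0}^t\E|\nabla u_s|^2ds\le\E F(\bX^t)^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Coercivity condition for smooth interactions}

\begin{proposition}\label{prop:key}
Let $0\le t_0<t_1<t_2$. Suppose that $\int_{t_0}^{t_2}\E G(\bX^t)^2dt\le A$, and that $q:=\int_{t_1}^{t_2}q_t\,dt\ge\delta>0$ on $U$. Then $\I_{[t_1,t_2]}(h)\ge c\|h\|_{L^2(U)}^2$, where $c>0$ depends only on $d,t_0,t_1,t_2,U,A,\delta$.
\end{proposition}

\begin{proof}
Constants depend only on the listed quantities. Since $|b_1|\le G$, Lemmas \ref{lem:fisher} and \ref{lem:dist} give
\begin{equation}\label{eq:apriori}
\int_{(t_0+t_1)/2}^{t_2}\iota(s)\,ds\le C,\qquad\|q_s\|_{L^\infty(U')}\le C(1+\iota(s)),\qquad\|q\|_{H^1(U)}\le C.
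\end{equation}

\emph{Step 1: the displacement.} Let $w,y$ be smooth and compactly supported in the interior of $U$. Fix a smooth even probability density $\eta$ supported in $[-1,1]$, and set $\theta_0=\min\{(t_1-t_0)/2,\,r_-^2/4\}$. For $0\le\theta\le\theta_0$ let
\[
w_\theta(r)=\Big(1-\frac\theta{\theta_0}\Big)\int\eta(u)\,w(r-\sqrt\theta\,u)\,du,
\]
and define $y_\theta$ in the same way. These functions are supported in $U'$. Since $\eta$ is even, they are $C^1$ in $\theta$ up to $\theta=0$. Put
\[
\Theta(\theta)=\|w_\theta\|_{H^2}^2+\|y_\theta\|_{H^2}^2+\|\partial_\theta w_\theta\|_{L^2}^2+\|\partial_\theta y_\theta\|_{L^2}^2.
\]
The integrals $\int_0^\infty\xi^4|\hat\eta(\sqrt\theta\xi)|^2d\theta$ and $\int_0^\infty|\partial_\theta\hat\eta(\sqrt\theta\xi)|^2d\theta$ are constant multiples of $\xi^2$; the second is finite because $\hat\eta'(0)=0$. By Plancherel's theorem,
\begin{equation}\label{eq:Theta}
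\int_0^{\theta_0}\Theta(\theta)\,d\theta\le C\big(\|w\|_{H^1}^2+\|y\|_{H^1}^2\big).
\end{equation}
For $z=re$ with $|e|=1$, define the matrix
\[
v_\theta(z)=w_\theta(r)\,e\otimes e+y_\theta(r)\,(I_d-e\otimes e),
\]
which vanishes near $z=0$. By the one-dimensional Sobolev embedding, $\|v_\theta\|^2_{W^{1,\infty}}\le C\Theta(\theta)$.

Fix $t\in[t_1,t_2]$ and $l\in\{1,\dots,d\}$, and write $z_j=x_j-x_1$. For $s\in[t-\theta_0,t]$, let $V_s^{t,l}$ be the field whose $j$-th block is $v(z_j)$, where $v$ is the $l$-th column of $v_{t-s}$. Its first block is zero, and it vanishes at $s=t-\theta_0$.

\emph{Step 2: the cost.} With $c_j=b_j-\nabla_j\log p_s$, the $j$-th block of \eqref{eq:R} is
\[
\partial_sv(z_j)-\Delta v(z_j)+Dv(z_j)(c_j-c_1)-\frac1N\sum_{i\ne j}DK(x_i-x_j)\big(v(z_i)-v(z_j)\big).
\]
For $j=1$ the first three terms vanish. For $j\ge2$, the first two have mean square at most $C\Theta(t-s)\|q_s\|_{L^\infty(U')}$. By exchangeability, the third has mean square at most $C\Theta(t-s)(\iota(s)+\E G^2)$.

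For the last term, let $r=|x_i-x_j|$. Then $|DK(x_i-x_j)|=\max\{|\phi'(r)|,|\phi(r)|/r\}$ and $|v(z_i)-v(z_j)|\le2\|v\|_{W^{1,\infty}}\min(r,1)$. So each summand is at most $2\|v\|_{W^{1,\infty}}\Lambda(r)$, and the term has mean square at most $C\Theta(t-s)\E G^2$. Summing over $j$,
\[
\E|R_s^{t,l}|^2\le CN\,\Theta(t-s)\big(1+\iota(s)+\E G(\bX^s)^2\big).
\]
By Fubini's theorem, \eqref{eq:apriori} and \eqref{eq:Theta},
\begin{equation}\label{eq:cost}
\sum_l\int_{t_1}^{t_2}\!\int_{t-\theta_0}^t\E|R_s^{t,l}|^2\,ds\,dt\le CN\big(\|w\|_{H^1}^2+\|y\|_{H^1}^2\big).
\end{equation}

\emph{Step 3: the response.} Let $F^{t,l}$ be the $l$-th component of $F_h(x)-g(t,x_1)$. The first particle is not displaced, so $g$ does not contribute to $V\cdot\nabla F$. Since $DK_h=h'\,e\otimes e+\frac hr(I_d-e\otimes e)$,
\[
\sum_lV_t^{t,l}\cdot\nabla F^{t,l}=\sum_{j\ge2}\tr(DK_h\,v_0)(z_j)=\sum_{j\ge2}\Big(wh'+\frac{d-1}r\,yh\Big)\Big|_{r=|z_j|}.
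\]
Apply Lemma \ref{lem:CR} for each $(t,l)$, sum over $l$ and integrate over $t$. The Cauchy--Schwarz inequality and \eqref{eq:cost} give, after taking the infimum over $g$,
\begin{equation}\label{eq:dual}
\Big|\int_U\Big(wh'+\frac{d-1}r\,yh\Big)q\,dr\Big|\le C\,\I_{[t_1,t_2]}(h)^{1/2}\big(\|w\|_{H^1}+\|y\|_{H^1}\big).
\end{equation}
By density, \eqref{eq:dual} holds for all $w,y\in H_0^1(U)$.

\emph{Step 4: the choice of $w$ and $y$.} Fix a smooth function $\chi$, compactly supported in the interior of $U$, with $\int\chi=1$. Let $\bar h=\int_Uh$, and set
\[
w(r)=-\frac1{q(r)}\int_{r_-}^r(h-\bar h\chi),\qquad y(r)=\frac{\bar h\,r\,\chi(r)}{(d-1)\,q(r)}.
\]
Both belong to $H_0^1(U)$. Their norms are at most $C\|h\|_{L^2(U)}$, because $\|1/q\|_{H^1(U)}\le C$ and $H^1(U)$ is an algebra. After an integration by parts, the integral in \eqref{eq:dual} equals
\[
\int_Uh\,(h-\bar h\chi)+\bar h\int_U\chi h=\|h\|_{L^2(U)}^2.
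\]
Hence $\|h\|_{L^2(U)}\le C\,\I_{[t_1,t_2]}(h)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{eq:tanaka}, $\bar\rho_T\le C(d,T,A)$. By the same bound there is $t_1\in(0,T)$, depending only on $d,T,A,\delta$, such that $\int_0^{t_1}q_t\,dt\le T\delta/2$. Then $\int_{t_1}^Tq_t\,dt\ge T\delta/2$ on $U$, and Proposition \ref{prop:key} applies with the times $0,t_1,T$.
\end{proof}

\begin{remark}\label{rmk:sharp}
The constant in \eqref{eq:coer} cannot grow with $N$. Take $h_n(r)=\sin(nr)\mathbf 1_U(r)$ with $N$ fixed. By the Riemann--Lebesgue lemma, $\langle\bar Q_Th_n,h_n\rangle\to0$. Then \eqref{eq:split} gives $c\le T\sup\bar\rho_T$.
\end{remark}

\section{The case of logarithmic interactions}\label{sec:log}

We now turn to the singular functions \eqref{eq:phi}. We first regularize them and reduce the gross force to a three-particle moment, for every $\alpha$. When $\alpha=1$, this moment is bounded by the Fisher information, which proves Theorem \ref{thm:main}(b). From now on constants may depend on $d$ and $\phi$, but never on $N$ or on the regularization parameter $\eps$.

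\subsection{Regularization and energy}

For $0<\eps\le1$ let
\[
K^\eps=S_\eps+K_\psi*\zeta_\eps,\qquad S_\eps(z)=-\kappa z\,(|z|^2+\eps^2)^{-(\alpha+1)/2}.
\]
This is a $C_b^\infty$ kernel of the form $K_{\phi_\eps}$. Let $\Lambda_\eps$ be the corresponding function in \eqref{eq:G}. Since $\alpha+1\le d$, we have $\Div S_\eps\le0$. Direct differentiation then gives
\begin{equation}\label{eq:K}
|K^\eps|\le C(1+k),\quad|DK^\eps(z)|\le C(1+|z|^{-\alpha-1}),\quad\Div K^\eps\le C,\quad\Lambda_\eps(|z|)\le C(1+|S_\eps(z)|).
\end{equation}
For $0\le\eps\le1$ define
\[
\Phi_\eps(z)=\frac\kappa2\int_{|z|^2+\eps^2}^{|z|^2+1}u^{-(\alpha+1)/2}du.
\]
Then $\nabla\Phi_\eps=S_\eps-S_1$, $\Delta\Phi_\eps\le C$, and $0\le\Phi_\eps\le\Phi_0\le C(1+k)$. If $\alpha=1$, we also have $\Phi_0(z)\le C(1+\log_+(1/|z|))$. The energy argument below is standard; see \cite{LY16}.

\begin{lemma}\label{lem:energy}
Suppose that $\E\Phi_0(\br_{12}^0)\le E_0$. Then \eqref{eq:sys} has a unique global solution, which has no collisions. The solutions with kernel $K^\eps$ converge to it almost surely, locally uniformly in time, as $\eps\to0$. They satisfy
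\begin{gather}
\int_0^T\E|b_1|^2dt\le C(T+E_0),\label{eq:energy}\\
\E G^2\le C\big(1+\E|b_1|^2+\E[|\br_{12}^t|^{-\alpha}|\br_{13}^t|^{-\alpha}]\big).\label{eq:gross}
\end{gather}
\end{lemma}

\begin{proof}
Let $H(x)=\frac1N\sum_{i<j}\Phi_\eps(x_i-x_j)\ge0$. Then $|b_i+\nabla_iH|\le C$ and $\Delta H\le CN$. So the drift of $H(\bX^t)$ is at most $-\frac12|\nabla H|^2+CN$. Since $\E H(\bX^0)\le NE_0/2$, exchangeability gives \eqref{eq:energy}.

For $\eps=0$, stop the same computation when the smallest distance first drops to $1/n$ or below. Since $H$ blows up at collisions, these times tend to infinity almost surely. Away from collisions the drift is bounded and Lipschitz, and $K^\eps\to K_\phi$ uniformly. This gives existence and uniqueness, and Gr\"onwall's inequality gives the convergence.

Finally, let $s_j=S_\eps(x_j-x_1)$. Then
\[
\Big(\sum_j|s_j|\Big)^2\le\Big|\sum_js_j\Big|^2+2\sum_{i\ne j}|s_i||s_j|.
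\]
We have $|\frac1N\sum_js_j|\le|b_1|+C$ and $|S_\eps(z)|\le\kappa|z|^{-\alpha}$. Together with the last bound in \eqref{eq:K}, this proves \eqref{eq:gross}.
\end{proof}

For fixed $h$ and $g$, the quantity $|F_h(x)-g(t,x_1)|^2$ is bounded and continuous. Hence an inequality \eqref{eq:coer} that holds for all small $\eps$, with the same constant, passes to the singular system. The bound \eqref{eq:tanaka} passes to the limit as well. With \eqref{eq:energy}, it proves the last assertion of Theorem \ref{thm:main} in cases (b) and (c).

\subsection{Coercivity condition for logarithmic potentials}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By \eqref{eq:energy} and \eqref{eq:tanaka}, there is $t_1\in(0,T)$ such that the singular system satisfies $q:=\int_{t_1}^Tq_t\,dt\ge T\delta/2$ on $U$.

For the regularized systems, \eqref{eq:energy} and Lemma \ref{lem:fisher} give $\int_{t_1/2}^T\iota\,dt\le C$. By \eqref{eq:gross} and Lemma \ref{lem:hardy}, we obtain $\int_{t_1/2}^T\E G^2dt\le C$. The corresponding densities $q^\eps$ are bounded in $H^1(U)$ by Lemma \ref{lem:dist}, and they converge weakly to $q$. Hence they converge uniformly on $U$, and $q^\eps\ge T\delta/4$ for small $\eps$. Apply Proposition \ref{prop:key} with the times $t_1/2,t_1,T$, and let $\eps\to0$.
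\end{proof}

\section{Coulomb and Riesz systems}\label{sec:coulomb}

When $\alpha>1$, the Fisher information no longer controls the three-particle moment in \eqref{eq:gross}. We use $L^m$ bounds on the marginals instead, noting that $k\in L^{m'}$ because $\alpha m'\le(d^2-1)/d<d$. We show first that such bounds imply uniform coercivity in a short window. We then show that they hold at any later time on an event of large probability, so that the argument can be restarted there. Until the final proof, all systems have the kernel $K=K^\eps$.

\subsection{Bounds on the marginals}

Let $\tau$ be the exit time of $\bX^t$ from an open set that is invariant under permutations and common translations of the particles. The case $\tau=\infty$ is allowed. Let $f_n(t)$ be the sub-probability density of $(\br_{21}^t,\dots,\br_{n1}^t)$ on the event $\{t<\tau\}$. We also view $f_n$ as a symmetric, translation-invariant function of $(x_1,\dots,x_n)$. Integrals and norms are taken in the relative variables.

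The next lemma is the estimate of \cite{BJS22}, with one change: the part of the force that the stopping keeps bounded does not involve the next marginal.

\begin{lemma}\label{lem:hier}
Suppose that $|K|\le k_1+k_2$, where $k_1,k_2\ge0$, $\|k_1\|_{m'}\le\omega$, and
\[
\frac1N\sum_{j\ne i}k_2(\br_{ji}^t)\le L\qquad\text{for all $i$ and all }t<\tau.
\]
Suppose also that $\|f_n(0)\|_m\le\lambda^n$ for $2\le n\le N$. Then $\|f_n(t)\|_m^2\le\ell(t)^n$ for $2\le n\le N$, as long as the solution of
\[
\ell'=C(1+L^2)\ell+C\omega^2\ell^2,\qquad\ell(0)=\lambda^2,
\]
is finite. Here $C$ depends only on $d$ and $\phi$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to a nonnegative test function, and drop the nonnegative contribution of the stopped paths. In the sense of distributions,
\[
\partial_tf_n\le\sum_{i\le n}\Big(\tfrac12\Delta_if_n-\Div_i\big(b_i^{(n)}f_n+E_i\big)\Big),
\]
where
\[
b_i^{(n)}=\frac1N\sum_{j\le n,\,j\ne i}K(x_j-x_i),\qquad E_i=\frac{N-n}N\int K(y-x_i)f_{n+1}(x,y)\,dy,
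\]
and $f_{N+1}:=0$. By \eqref{eq:K}, $\sum_i\Div_ib_i^{(n)}\ge-Cn$. By exchangeability and the assumption on $k_2$, we have $\frac{N-n}N\int k_2(y-x_i)f_{n+1}\,dy\le Lf_n$. H\"older's inequality in $y$ for the part $k_1$ then gives
\[
\|E_i\|_m\le L\|f_n\|_m+\omega\|f_{n+1}\|_m.
\]
Multiply the inequality for $f_n$ by $f_n^{m-1}$ and integrate. The diffusion absorbs the gradient in the term containing $E_i$, and we get
\[
\frac1m\frac d{dt}\|f_n\|_m^m\le Cn\|f_n\|_m^m+\frac{m-1}2\sum_{i\le n}\|f_n\|_m^{m-2}\|E_i\|_m^2.
\]
Thus $Y_n=\|f_n\|_m^2$ satisfies $Y_n'\le Cn\big((1+L^2)Y_n+\omega^2Y_{n+1}\big)$. The functions $\ell^n$ satisfy these relations with equality, and the claim follows by descending induction on $n$.

To justify the multiplication, first mollify $f_n$ in space. Since $b^{(n)}$ is Lipschitz, the commutator is bounded by the mollified $f_n$ times a constant that tends to zero with the mollification scale. The induction provides the finiteness of $Y_{n+1}$.
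\end{proof}

\begin{lemma}\label{lem:lln}
Let $0\le w\in L^{m'}(\R^d)$, and suppose that $\|f_n(t)\|_m\le\Gamma^n$ for $2\le n\le N$. Then
\[
\E\Big[\Big(\frac1N\sum_{j\ge2}w(\br_{j1}^t)-2\Gamma\|w\|_{m'}\Big)_+;\ t<\tau\Big]\le\epsilon_N,
\]
where $\epsilon_N$ depends only on $N,w,\Gamma$ and tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
We may assume $\gamma:=\Gamma\|w\|_{m'}>0$. Let $w_R=\min(w,R)$ and $Y=\frac1N\sum_{j\ge2}w_R(\br_{j1}^t)$. Expand $Y^n$ for $n<N$, and use H\"older's inequality on the terms with distinct indices. This gives $\E[Y^n;t<\tau]\le\Gamma\gamma^n+n^2R^n/N$. Since $(Y-2\gamma)_+\le(2\gamma)^{1-n}Y^n$, the expectation in the lemma is at most
\[
2^{1-n}\Gamma\gamma+(2\gamma)^{1-n}n^2R^n/N+\Gamma^2\|w-w_R\|_{m'}.
\]
Choose $n$ and $R$ large, and then $N$ large.
\end{proof}

\subsection{Coercivity condition in a short window}

\begin{proposition}\label{prop:short}
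Let $\tau=\infty$ and $\Gamma\ge1$. Suppose that $\|f_n(0)\|_m\le\Gamma^n$ for $2\le n\le N$, and that $\PP(|\br_{12}^0|\le\Gamma)\ge1/\Gamma$. There is $T_0=T_0(d,\phi,\Gamma)>0$ such that, for $0<T\le T_0$ and $N\ge N_0$,
\[
\I_{[0,T]}(h)\ge c\|h\|_{L^2(U)}^2.
\]
The constants $c>0$ and $N_0$ depend only on $d,\phi,\Gamma,T,U$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:hier} with $k_1=Ck$ and $k_2=C$. It gives $T_0$ such that $\|f_n(t)\|_m\le(2\Gamma)^n$ on $[0,T_0]$. Since $|z|^{-\alpha}\le1+k(z)$, H\"older's inequality bounds both $\E\Phi_0(\br_{12}^0)$ and the three-particle moment in \eqref{eq:gross}. By Lemma \ref{lem:energy}, $\int_0^T\E G^2dt\le C$. In view of Proposition \ref{prop:key} with the times $0,T/2,T$, it remains to bound $q=\int_{T/2}^Tq_t\,dt$ from below on $U$.

By Lemma \ref{lem:lln} with $w=k$, there is a constant $L$ such that $\int_0^T\E(|b_1|-L)_+dt\to0$ as $N\to\infty$. Let $\tilde b_i$ be the projection of $b_i(\bX^t)$ onto the ball of radius $L$, and let
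\[
Z^t=\br_{21}^0+\int_0^t(\tilde b_2-\tilde b_1)\,ds+\bB_2^t-\bB_1^t.
\]
Then $\epsilon_N':=\E\sup_{t\le T}|Z^t-\br_{21}^t|\to0$, at a rate that depends only on $d,\phi,\Gamma$. By Girsanov's theorem there is a measure $\PP'$, with the same initial law, under which $Z$ has no drift. Since the $\tilde b_i$ are bounded, $\|d\PP'/d\PP\|_{L^3(\PP)}\le C$.

Let $r_0\in U$, $0<\varrho\le r_-/4$ and $t\in[T/2,T]$. The assumption on $|\br_{12}^0|$ and H\"older's inequality give
\[
c\varrho\le\PP'\big(\big||Z^t|-r_0\big|\le\varrho\big)\le C\,\PP\big(\big||Z^t|-r_0\big|\le\varrho\big)^{2/3}.
\]
By Markov's inequality,
\[
\int_{r_0-2\varrho}^{r_0+2\varrho}q\,dr\ge c\varrho^{3/2}-T\epsilon_N'/\varrho.
\]
On the other hand, Lemmas \ref{lem:fisher} and \ref{lem:dist} bound $\sqrt q$ in $H^1(U')\subset C^{1/2}(U')$. So the left side is at most $8\varrho\,q(r_0)+C\varrho^2$. Choosing $\varrho$ small and then $N$ large bounds $q(r_0)$ from below, uniformly in $r_0\in U$.
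\end{proof}

\subsection{General time windows}

\begin{proposition}\label{prop:global}
Assume \eqref{eq:H}, and let $T>0$. There are $\Gamma$ and $N_0$, depending only on $d,\phi,\lambda,T$, with the following property. For $N\ge N_0$ there is an exit time $\tau$ as above such that
\[
\PP(\tau\le T)\le\frac1{2\lambda},\qquad\|f_n(t)\|_m\le\Gamma^n\quad\text{for }t\le T,\ 2\le n\le N.
\]
\end{proposition}

\begin{proof}
For $0<a\le1/4$ and $L\ge1$, define
\[
\sigma_t(x)=\frac1N\sum_i\zeta_a(x-\bX_i^t),\qquad\tau=\inf\{t\ge0:\|\sigma_t\|_m\ge L\}.
\]
The parameters will be fixed in the order $L,\Gamma,a,N_0$. In this proof, $C$ depends only on $d$ and $\phi$, while $C_a$ may also depend on $a$ and $T$.

\emph{Step 1: the marginals before $\tau$.} Take $k_1=Ck\mathbf 1_{|z|<2a}$ and $k_2=C+Ck\mathbf 1_{|z|\ge2a}$. Let $\tilde k(z)=|z|^{-\alpha}\mathbf 1_{|z|\le2}$. If $|z|\ge2a$ and $|y|\le a$, then $k(z)\le C\tilde k(z+y)$. Hence, for $t<\tau$,
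\[
\frac1N\sum_{j\ne i}k_2(\br_{ji}^t)\le C+C\int\tilde k(y-\bX_i^t)\sigma_t(y)\,dy\le CL.
\]
This bound does not depend on $a$, while $\|k_1\|_{m'}\to0$ as $a\to0$. Also $\|f_n(0)\|_m\le\lambda^n$ by \eqref{eq:H}. Lemma \ref{lem:hier} therefore gives $\Gamma=\Gamma(d,\phi,\lambda,T,L)$ such that $\|f_n(t)\|_m\le\Gamma^n$ on $[0,T]$, for all sufficiently small $a$.

\emph{Step 2: the flux of $\sigma$.} By It\^o's formula,
\[
d\sigma=\big(\tfrac12\Delta\sigma-\Div\mathfrak j\big)dt-\frac1N\sum_i\nabla\zeta_a(x-\bX_i)\cdot d\bB_i,\qquad\mathfrak j(x)=\frac1N\sum_i\zeta_a(x-\bX_i)\,b_i.
\]
We compare $\mathfrak j$ with $\sigma u$, where $u(x)=\int K(y-x)\sigma(y)\,dy$. Note that $\Div u\ge-C$. For $|e|\le a$ we have
\[
|K(z)-(K*\zeta_a)(z+e)|\le Ca+w_a(z),\qquad w_a(z):=Ck(z)\min(1,a/|z|).
\]
For $|z|\ge4a$ this follows from the bound on $DK$ in \eqref{eq:K}. For $|z|<4a$ it follows from $|K(z)|\le Ck(z)$ and $\|K*\zeta_a\|_\infty\le Ca^{-\alpha}$. Consequently, whenever $|x-\bX_i|\le a$,
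\[
|b_i-u(x)|\le Ca+\frac{C_a}N+Y_i,\qquad Y_i:=\frac1N\sum_{j\ne i}w_a(\br_{ji}).
\]
Since $\|w_a\|_{m'}\to0$ as $a\to0$, we may fix $a$ so that Step 1 applies and $2\Gamma\|w_a\|_{m'}\le1$. For large $N$ we then have
\begin{equation}\label{eq:flux}
|\mathfrak j-\sigma u|\le C\sigma+\frac1N\sum_i\zeta_a(x-\bX_i)(Y_i-1)_+.
\end{equation}
By Lemma \ref{lem:lln}, $\E[(Y_i-1)_+;t<\tau]\to0$ as $N\to\infty$, uniformly in $t\le T$ and in $\eps$.

\emph{Step 3: the probability of stopping.} Both $\sigma$ and $|\nabla\sigma|$ are at most $C_a$. It\^o's formula shows that $\|\sigma_t\|_m^m$ has drift at most
\[
m(m-1)\int\sigma^{m-2}\Big(-\tfrac12|\nabla\sigma|^2+\nabla\sigma\cdot\mathfrak j\Big)dx+\frac{C_a}N,
\]
and that its martingale part $\mathcal M$ has quadratic variation at most $C_a/N$ on $[0,T]$. The part $\sigma u$ of $\mathfrak j$ contributes $-(m-1)\int\sigma^m\Div u\le C\|\sigma\|_m^m$. The term $C\sigma$ in \eqref{eq:flux} is absorbed by the dissipation, at the cost of $C\|\sigma\|_m^m$. So the drift is at most
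\[
C_0\|\sigma\|_m^m+\frac{C_a}N\Big(1+\sum_i(Y_i-1)_+\Big),
\]
where $C_0$ depends only on $d$ and $\phi$. By Gr\"onwall's inequality,
\[
\sup_{t\le T\wedge\tau}\|\sigma_t\|_m^m\le e^{C_0T}\big(\|\sigma_0\|_m^m+\mathcal R_N\big),
\]
where
\[
\mathcal R_N=\sup_{t\le T}|\mathcal M_t|+\frac{C_a}N\int_0^{T\wedge\tau}\Big(1+\sum_i(Y_i-1)_+\Big)dt.
\]
Doob's inequality and Step 2 give $\E\mathcal R_N\to0$.

Since $m$ is an integer, we can expand $\int\sigma_0^m$ as a sum over $m$-tuples of particles. The tuples with distinct indices are controlled by \eqref{eq:H}, so $\E\|\sigma_0\|_m^m\le\lambda^m+C_a/N$. On $\{\tau\le T\}$ we have $\|\sigma_\tau\|_m\ge L$. Therefore
\[
\PP(\tau\le T)\le L^{-m}e^{C_0T}\big(\lambda^m+o(1)\big)\qquad\text{as }N\to\infty.
\]
Since $C_0$ does not depend on $L$ or $a$, we may take $L^m=4\lambda^{m+1}e^{C_0T}$ at the outset. This proves the proposition.
\end{proof}

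\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Apply Proposition \ref{prop:global} with $T=t_1$, and let $\mathcal E=\{\tau>t_0\}$. Then $\PP(\mathcal E)\ge1/2$. Conditionally on $\mathcal E$, the process $(\bX^{t_0+t})_{t\ge0}$ solves the regularized system with an exchangeable initial law. The relative marginals of that law have $L^m$ norms at most $(2\Gamma)^n$.

By \eqref{eq:H}, $\PP(|\br_{12}^0|\le\lambda,\ \mathcal E)\ge1/(2\lambda)$. By \eqref{eq:energy}, $\E|\br_{12}^{t_0}-\br_{12}^0|\le C_1$, with $C_1$ independent of $N$ and $\eps$. Markov's inequality gives
\[
\PP\big(|\br_{12}^{t_0}|\le\lambda+4\lambda C_1\ \big|\ \mathcal E\big)\ge\frac1{4\lambda}.
\]
So Proposition \ref{prop:short} applies to the conditioned process, with a larger $\Gamma$ and with $T=\min(T_0,t_1-t_0)$. For every $g$ and all large $N$, we obtain
\[
\frac1N\int_{t_0}^{t_1}\E|F_h-g|^2dt\ge\frac1{2N}\int_{t_0}^{t_0+T}\E\big[|F_h-g|^2\,\big|\,\mathcal E\big]dt\ge\frac c2\|h\|_{L^2(U)}^2.
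\]
Neither $c$ nor the threshold on $N$ depends on $\eps$, so we may let $\eps\to0$. The finitely many remaining values of $N$ are covered by Lemma \ref{lem:fixedN}.
\end{proof}

\begin{remark}\label{rmk:init}
The coercivity need not be inherited from the initial law. Divide the unit cube into $N$ cells of equal volume and diameter $o(1)$. Place one uniform point in each cell independently, and label the points at random. The $n$-particle density is at most $N^n(N-n)!/N!\le e^n$, so \eqref{eq:H} holds. Yet for smooth $h$, the conditional variance of $F_h(\bX^0)$ given $\bX_1^0$ is $o(N)$. Condition \eqref{eq:H} is also preserved by mixtures with a common $\lambda$, so the empirical measure need not have a deterministic limit.
\end{remark}

\begin{remark}\label{rmk:endpoint}
Heuristically, the Coulomb force is the endpoint of the criterion in Theorem \ref{thm:main}(a). A close pair at separation $z$ has a Gibbs weight of the form $\exp(-c|z|^{1-\alpha}/N)$. For $2\alpha>d$, its contribution $N^{-1}\E|\br_{12}|^{-2\alpha}$ to $\E G^2$ is then of order $N^{(\alpha+1-d)/(\alpha-1)}$, which is bounded exactly when $\alpha\le d-1$. We do not prove uniform coercivity beyond this range.
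\end{remark}

\section{Convergence rate of the estimator}\label{sec:rate}

We apply Theorem \ref{thm:main}(c) to the estimation of a deviation from a known singular law. Let $\phi=\phi_0+\varphi$, where $\phi_0$ is a known function of the form \eqref{eq:phi}. The unknown $\varphi$ lies in $\mathbb H=H_0^\beta(U)$ for an integer $\beta\ge2$, so $\phi$ is again of the form \eqref{eq:phi}. Given $M$ independent trajectories on $[0,T]$, let $\hat\varphi$ minimize the penalized negative log-likelihood
\[
\frac1M\sum_{\text{trajectories}}\Big(\int_0^T|\nabla J_f|^2dt+2\int_0^T\nabla J_f\cdot(d\bX^t+\nabla J_{\phi_0}dt)\Big)+\gamma\|f\|_{\mathbb H}^2,\qquad\gamma=M^{-\frac{2\beta}{2\beta+1}},
\]
over $f\in\mathbb H$.

\begin{corollary}\label{cor:rate}
Assume \eqref{eq:H}. As $M\to\infty$,
\[
\|\hat\varphi-\varphi\|_{L^2(U)}=O_\PP\big(M^{-\beta/(2\beta+1)}\big),\qquad\text{uniformly in }3\le N\le M^{1/5}.
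\]
\end{corollary}

\begin{proof}
Let $\mathsf A(f,f)=\int_0^T\E|\nabla J_f|^2dt$, and let $\hat{\mathsf A}$ be its empirical version. Equip $\mathbb H$ with the norm $\|f\|_*^2=\mathsf A(f,f)+\gamma\|f\|_{\mathbb H}^2$. By Theorem \ref{thm:main}(c), $\|f\|_{L^2(U)}\le C\|f\|_*$. Put $D=\gamma^{-1/(2\beta)}$, so that $D/M=\gamma$. The Gagliardo--Nirenberg inequality gives $\|f\|_\infty^2\le CD\|f\|_*^2$. Hence an orthonormal basis $(\chi_l)$ for $\|\cdot\|_*$ satisfies
\[
\sum_l\chi_l(r)^2\le CD,\qquad\sum_l|\nabla J_{\chi_l}(x)|^2\le CND.
\]
Let $\mathsf E$ represent $\hat{\mathsf A}-\mathsf A$ in this inner product. It is a centered average of $M$ independent nonnegative operators of trace at most $CND$. So $\E\|\mathsf E\|_{\rm HS}^2\le CN^2D^2/M$, which tends to zero.

The normal equations read $(I+\mathsf E)(\hat\varphi-\varphi)=\xi_1+\xi_2$, where
\[
\langle\xi_1,f\rangle_*=-\frac1M\sum_{\text{trajectories}}\int_0^T\nabla J_f\cdot d\bB^t,\qquad\langle\xi_2,f\rangle_*=-\gamma\langle\varphi,f\rangle_{\mathbb H}.
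\]
We have $\|\xi_2\|_*^2\le\gamma\|\varphi\|_{\mathbb H}^2$. The covariance of $\xi_1$ is $\mathsf A/M\le I/M$. Therefore $\E\|\xi_1\|_*^2\le CN\gamma$, and
\[
\E\|\xi_1\|_{L^2(U)}^2\le\frac1M\sum_l\|\chi_l\|_{L^2(U)}^2\le C\gamma.
\]
Write $\hat\varphi-\varphi=\xi_1+\xi_2-\mathsf E(I+\mathsf E)^{-1}(\xi_1+\xi_2)$. The squared $L^2(U)$ norm of the last term is $O_\PP(\gamma N^3D^2/M)$. Since $N\le M^{1/5}$ and $D\le M^{1/5}$, this is $O_\PP(\gamma)$.
\end{proof}

\appendix
\section{Appendix}

In Lemmas \ref{lem:fisher}--\ref{lem:hardy} the kernel belongs to $C_b^\infty$, and the initial law is any exchangeable law.

\subsection{Fisher information and pairwise distances}

\begin{lemma}\label{lem:fisher}
For $0\le t_0<t_1<t_2$,
\[
\int_{t_1}^{t_2}\iota(t)\,dt\le\Big(8+4\log\frac{t_2-t_0}{t_1-t_0}\Big)\Big(d+\int_{t_0}^{t_2}\E|b_1|^2dt\Big).
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$. First let $\bX^0=x$ be deterministic, and put $\mathcal B=\int_0^{t_2}\E|b|^2dt$. Let $\gamma_t$ be the density of $x+\bB^t$, and let $\mathcal H(t)=\int p_t\log(p_t/\gamma_t)\ge0$. Girsanov's theorem gives $\mathcal H(t_1)\le\frac12\int_0^{t_1}\E|b|^2dt$. The entropy dissipation identity (see, e.g., \cite{BRS16}) gives
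\[
\mathcal H'=-\tfrac12\E\Big|\nabla\log\frac{p_t}{\gamma_t}\Big|^2+\E\Big[b\cdot\nabla\log\frac{p_t}{\gamma_t}\Big]\le-\tfrac14\E\Big|\nabla\log\frac{p_t}{\gamma_t}\Big|^2+\E|b|^2.
\]
Thus $\int_{t_1}^{t_2}\E|\nabla\log(p_t/\gamma_t)|^2dt\le4\mathcal B$. Also
\[
\E|\nabla\log\gamma_t|^2=t^{-2}\E|\bX^t-x|^2\le2(dN+\mathcal B)/t.
\]
It follows that $\int_{t_1}^{t_2}\E|\nabla\log p_t|^2dt\le8\mathcal B+4(dN+\mathcal B)\log(t_2/t_1)$. Average over $x$, using the convexity of the Fisher information, and divide by $N$.
\end{proof}

\begin{lemma}\label{lem:dist}
For every compact interval $U\subset(0,\infty)$ there is $C=C(d,U)$ such that
\[
\|\sqrt{q_t}\|_{H^1(U)}^2\le C(1+\iota(t)),\qquad\Big\|\Big(\int_{t_1}^{t_2}q_t\,dt\Big)^{1/2}\Big\|_{H^1(U)}^2\le C\int_{t_1}^{t_2}(1+\iota(t))\,dt.
\]
Moreover, with $A_0=\int_0^t\E|b_1|^2ds$,
\begin{equation}\label{eq:tanaka}
\int_0^tq_s(r)\,ds\le\sqrt{2dt}+4\sqrt{tA_0}\qquad\text{for almost every }r>0.
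\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the density of $\br_{21}^t$. Taking a marginal decreases the Fisher information, so $\int|\nabla f|^2/f\le\iota(t)$. From $q_t(r)=r^{d-1}\int_{S^{d-1}}f(re)\,de$ we get
\[
\frac{q_t'(r)^2}{q_t(r)}\le\frac{2(d-1)^2}{r^2}q_t(r)+2r^{d-1}\int_{S^{d-1}}\frac{|\nabla f|^2}f(re)\,de.
\]
This proves the first bound, and the second follows by the Cauchy--Schwarz inequality in time.

For \eqref{eq:tanaka}, let $0\le\chi\in C_c(0,\infty)$ with $\int\chi=1$, and let $\Psi(z)=\int_0^{|z|}(|z|-u)\chi(u)\,du$. Then $|\nabla\Psi|\le1$ and $\Delta\Psi(z)\ge\chi(|z|)$. It\^o's formula for $\Psi(\br_{21}^t)$ gives
\[
\int_0^t\E\chi(|\br_{21}^s|)\,ds\le\E|\br_{21}^t-\br_{21}^0|+\int_0^t\E|b_2-b_1|\,ds\le\sqrt{2dt}+4\sqrt{tA_0}.\qedhere
\]
\end{proof}

The use of Fisher information to control singular moments is familiar from \cite{FHM14}. We need the following three-particle version.

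\begin{lemma}\label{lem:hardy}
For $t>0$, we have $\E[|\br_{12}^t|^{-1}|\br_{13}^t|^{-1}]\le4\iota(t)$.
\end{lemma}

\begin{proof}
On $\R^{2d}$ let $r=|z|$, $r'=|z'|$ and $\xi=(z/r,\,z'/r')/(r+r')$. Since $(r+r')^2\ge4rr'$ and $d\ge2$,
\[
\Div\xi=\frac{d-1}{rr'}-\frac2{(r+r')^2}\ge\frac1{2rr'}\ge|\xi|^2.
\]
For $u\in C_c^\infty$ we have $\int u^2\Div\xi=-2\int u\,\xi\cdot\nabla u$, and hence $\int u^2/(rr')\le8\int|\nabla u|^2$. This extends to $H^1$ by Fatou's lemma. Apply it to the square root of the density of $(\br_{21}^t,\br_{31}^t)$, for which $\int|\nabla u|^2\le\iota(t)/2$.
\end{proof}

\subsection{A fixed number of particles}

\begin{lemma}\label{lem:fixedN}
Fix $N$ and consider the singular system of Lemma \ref{lem:energy}. For every $U$ and every $0\le t_0<t_1$, the density $\bar\rho_{t_1}$ is bounded below on $U$, and \eqref{eq:coer} holds with some $c_N>0$.
\end{lemma}

\begin{proof}
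The set $\Omega$ of configurations without collisions is open and connected, since $d\ge2$. On $(0,\infty)\times\Omega$, the law of $\bX^t$ solves a Fokker--Planck equation with locally Lipschitz drift. By parabolic regularity and Harnack's inequality \cite{AS67}, it has a density that is bounded below on $[(t_0+t_1)/2,t_1]\times\mathcal C$ for every compact $\mathcal C\subset\Omega$.

Let $\mathcal C$ be the set where $|x_1|\le1$, $|x_2-x_1|\in U$, and $x_3,\dots,x_N$ lie in disjoint closed unit balls far from the origin. This choice gives the lower bound on $\bar\rho_{t_1}$. With $t$ and all positions except $x_2$ fixed, $F_h-g=K_h(x_2-x_1)+v$ for a constant vector $v$. Since $K_h$ is odd,
\[
\int_{|z|\in U}|K_h(z)+v|^2dz\ge\int_{|z|\in U}|K_h(z)|^2dz\ge c\|h\|_{L^2(U)}^2.
\]
Integrating over the remaining variables proves \eqref{eq:coer}.
\end{proof}

\begin{thebibliography}{99}\small

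\bibitem{AMS26} C. Amorino, J. Ma{\l}ecki, R. Shevchenko, Drift parameter estimation for interacting particle systems with singular repulsion, arXiv:2610.20090.

\bibitem{AS67} D. G. Aronson, J. Serrin, Local behavior of solutions of quasilinear parabolic equations, Arch. Ration. Mech. Anal. 25 (1967).

\bibitem{BRS16} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations, J. Funct. Anal. 271 (2016).

\bibitem{BFHM17} M. Bongini, M. Fornasier, M. Hansen, M. Maggioni, Inferring interaction rules from observations of evolutive systems I: the variational approach, Math. Models Methods Appl. Sci. 27 (2017).

\bibitem{BJS22} D. Bresch, P.-E. Jabin, J. Soler, A new approach to the mean-field limit of Vlasov--Fokker--Planck equations, arXiv:2203.15747.

\bibitem{CN25} A. Cecchin, P. Nikolaev, Convergence rate for fluctuations of mean field interacting diffusion and application to 2D viscous vortex model and Coulomb potential, arXiv:2509.01266.

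\bibitem{DS20} A. Dechant, S.-i. Sasa, Fluctuation--response inequality out of equilibrium, Proc. Natl. Acad. Sci. USA 117 (2020).

\bibitem{DGR26} M. G. Delgadino, R. Gvalani, M. Rosenzweig, Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime, arXiv:2609.02743.

\bibitem{DJ25} M. Duerinckx, P.-E. Jabin, Correlation estimates for Brownian particles with singular interactions, arXiv:2510.01507.

\bibitem{FHM14} N. Fournier, M. Hauray, S. Mischler, Propagation of chaos for the 2D viscous vortex model, J. Eur. Math. Soc. 16 (2014).

\bibitem{LangLu23} Q. Lang, F. Lu, Identifiability of interaction kernels in mean-field equations of interacting particles, Found. Data Sci. 5 (2023).

\bibitem{LL20} Z. Li, F. Lu, On the coercivity condition in the learning of interacting particle systems, arXiv:2011.10480.

\bibitem{LLMTZ21} Z. Li, F. Lu, M. Maggioni, S. Tang, C. Zhang, On the identifiability of interaction functions in systems of interacting particles, Stochastic Process. Appl. 132 (2021); arXiv:1912.11965.

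\bibitem{LY16} J.-G. Liu, R. Yang, Propagation of chaos for large Brownian particle system with Coulomb interaction, Res. Math. Sci. 3 (2016).

\bibitem{LMT22} F. Lu, M. Maggioni, S. Tang, Learning interaction kernels in stochastic systems of interacting particles from multiple trajectories, Found. Comput. Math. 22 (2022); arXiv:2007.15174.

\bibitem{LZTM19} F. Lu, M. Zhong, S. Tang, M. Maggioni, Nonparametric inference of interaction laws in systems of agents from trajectory data, Proc. Natl. Acad. Sci. USA 116 (2019).

\bibitem{Mermin68} N. D. Mermin, Crystalline order in two dimensions, Phys. Rev. 176 (1968).

\bibitem{Serfaty20} S. Serfaty, Mean field limit for Coulomb-type flows, Duke Math. J. 169 (2020).

\bibitem{WSL23} X. Wang, I. Seroussi, F. Lu, Optimal minimax rate of learning nonlocal interaction kernels, arXiv:2311.16852.

\bibitem{WZ26} Z. Wang, X. Zhao, Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures, arXiv:2609.00867.

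\end{thebibliography}

\end{document}
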